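\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\inc}{\flat}
\newcommand{\out}{\sharp}
\newcommand{\du}{\circledast}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Resonant scattering of quantum walks via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perturbations of size $\e$ of a quantum walk on a directed graph with tails are considered. K.~Higuchi showed that the scattering matrix changes, up to $\ord(\e)$, by a sum of rank one terms, one for each resonance born from an eigenvalue. A short, self-contained proof of his theorem is given. The rank one terms are principal parts of the scattering matrix, so the remainder is holomorphic outside a circle of radius less than one. On that circle the estimate is immediate, and the maximum principle carries it to the unit circle. The argument needs fewer hypotheses and improves two of the error bounds from $\e$ to $\e^2$.
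\end{abstract}

\section{Introduction}

\subsection{A question concerning resonant scattering}
A wave that hardly crosses one barrier may cross two almost without loss, if its frequency is tuned to a state trapped between them. K.~Higuchi \cite{Hi} explained this effect, resonant tunneling, for quantum walks $U(\e)$ on directed graphs with tails. His main theorem states that the scattering matrix $\Sigma(\e,z)$ satisfies
\[
\Sigma(\e,z)-\Sigma(0,z)=\sum_\lambda M_{\lambda,\e}(z)+\ord(\e)
\]
on the unit circle $\Sone$. Here $\lambda$ runs over the eigenvalues of $U(0)$, and $M_{\lambda,\e}$ is built from the states of the resonance $\lambda_\e$ near $\lambda$. This term is small for $z$ away from $\lambda$. If $|\lambda_\e|<1$, its norm is almost two at the point of $\Sone$ nearest to $\lambda_\e$.

\smallskip
\noindent\underline{\textbf{Question}} Why is the remainder uniformly small on $\Sone$, although the poles of the scattering matrix approach $\Sone$?

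\smallskip
\noindent Our answer is that the remainder has no poles near $\Sone$ or outside it. It can therefore be \textbf{estimated on a smaller circle}, far from every resonance.

\subsection{Outline of the setting and results}
A quantum walk with tails is determined by a finite unitary matrix with blocks $T,B,C,D$, and
\[
\Sigma(z)=D+C(z-T)^{-1}B.
\]
The term $M_{\lambda,\e}$ is the principal part of this rational function at $\lambda_\e$, and unitarity gives the norm of its residue exactly. With the maximum principle, these two facts yield Theorem~\ref{thm:main}, which contains every assertion of \cite[Theorem~1]{Hi}.

\subsection{Related works on quantum walks}
Scattering on graphs with tails was introduced for quantum walks by Feldman and Hillery \cite{FeHi}. On the line, resonant tunneling was studied in \cite{MMOS} and resonances in \cite{HMS}. The reduction to the matrix $T$, the resolvent formula for $\Sigma$ and the identities \eqref{eq:flux} below appear in \cite[Section~5]{Hi}, which builds on \cite{HiSe}. We prove them again.

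The proof in \cite{Hi} first expands the scattering matrix over all resonances, using Jordan chains of outgoing and incoming states. It then compares two reduced resolvents on $\Sone$, by a resolvent identity with projections and the Davies--Simon bound for non-normal matrices \cite{DaSi}. The later work \cite{HIMSY} treats a family of perturbed Grover walks by a resonance expansion and Kato's reduction process. None of these steps is needed here. In particular, we never have to describe the resonances that stay away from $\Sone$.

\subsection{Related ideas in other contexts}
The function $D+C(z-T)^{-1}B$ is the transfer function of a lossless system in the sense of Liv\v{s}ic \cite{Li}. Fyodorov and Sommers \cite{FySo} used it as a discrete-time scattering matrix. The maximum principle is a familiar tool for estimates near resonances of Schr\"odinger operators; see \cite{TaZw} and \cite[Section~6.3]{MRS}. The continuous counterpart of the theorem is Nakamura's work on shape resonances \cite{Na}. The bound $1-|\lambda_\e|=\ord(\e^2)$ is the order predicted by Fermi's golden rule; see \cite{LeZw} for quantum graphs. The contour integral for a spectral projection is standard \cite{Ka}. Our contribution is the short route to Higuchi's theorem through these ideas.

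\subsection{Method and plan of the paper}
Section~\ref{sec:setting} gives the definitions, the theorem and a corollary on resonant tunneling. Section~\ref{sec:example} shows that the error bounds of the theorem are sharp. The proof of the theorem consists of Section~\ref{sec:matrix} and Subsections~\ref{sec:resolvent} and~\ref{sec:proof}. Apart from elementary linear algebra, it uses the continuity of the roots of a monic polynomial, Cauchy's formula and the maximum modulus principle. The corollary is proved in Subsection~\ref{sec:cor}.

\section{Setting and main results}\label{sec:setting}
We keep the definitions and notation of \cite{Hi}. Inner products are linear in the first variable.

\subsection{Quantum walks on directed graphs with tails}
Let $(V,A)$ be a directed graph obtained by attaching $N\ge1$ incoming and $N$ outgoing \emph{tails} to a finite directed graph $(V_0,A_0)$. The $n$-th incoming tail is a directed path $\ldots,a^\inc_{n,1},a^\inc_{n,0}$ whose last arc ends in $V_0$. The $n$-th outgoing tail is a directed path $a^\out_{n,1},a^\out_{n,2},\ldots$ whose first arc starts in $V_0$. Apart from its point of attachment, a tail shares no vertex with the rest of the graph. Put
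\[
\Omega^\inc=\{a^\inc_{n,0};\,1\le n\le N\},\qquad
\Omega^\out=\{a^\out_{n,1};\,1\le n\le N\}.
\]
For $F\subset A$, let $\chi(F):\C^A\to\C^F$ be the restriction.

At each vertex $v$, the set $A_v^\inc$ of entering arcs and the set $A_v^\out$ of leaving arcs are assumed to have the same size. A \emph{quantum walk} is the operator $U$ on $\C^A$ defined from unitary maps $U_v:\C^{A_v^\inc}\to\C^{A_v^\out}$ by $\chi(A_v^\out)U\psi=U_v\chi(A_v^\inc)\psi$. Along the tails it is required to be the shift:
\begin{equation}\label{eq:shift}
U\psi(a^\inc_{n,j})=\psi(a^\inc_{n,j+1})\quad(j\ge0),\qquad
U\psi(a^\out_{n,j+1})=\psi(a^\out_{n,j})\quad(j\ge1).
\end{equation}
It is unitary on $\ell^2(A)$, and ``eigenvalue of $U$'' refers to this space.

\subsection{Resonances and the scattering matrix}
A function on $A$ is \emph{outgoing} if it vanishes on all but finitely many arcs of the incoming tails. It is \emph{incoming} if it vanishes on all but finitely many arcs of the outgoing tails. Let $z\ne0$. A non-zero outgoing solution of $U\ph=z\ph$ is a \emph{resonant state} at $z$, and $z$ is then a \emph{resonance}. A non-zero incoming solution is an \emph{incoming resonant state} at $z$. The set of resonances, with $0$ added by convention, is denoted by $\Res(U)$.

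The \emph{scattering matrix} $\Sigma(z):\C^{\Omega^\inc}\to\C^{\Omega^\out}$ is defined by
\[
\Sigma(z)\alpha^\inc=z\chi(\Omega^\out)\ph,\qquad\text{where }\ U\ph=z\ph,\quad\chi(\Omega^\inc)\ph=\alpha^\inc .
\]
Wherever we use it, we shall check that $\ph$ exists and that the result does not depend on the choice of $\ph$.

\subsection{Asymptotic behavior of the scattering matrix}\label{sec:results}
Let $U(\e)$, $0\le\e\le\e_0$, be quantum walks on the same graph, with scattering matrices $\Sigma(\e,z)$.

\begin{condition}\label{cond}
The eigenvalues of $U(0)$ are simple, and $U_v(\e)=U_v(0)+\ord(\e)$ as $\e\to+0$ for each $v\in V_0$.
\end{condition}

This follows from the hypotheses of \cite{Hi}, where $U_v(\e)$ is right-differentiable at $0$. There $U(0)$ is also assumed to carry each incoming tail deterministically to an outgoing one, so that $\Sigma(0,z)$ is diagonal. Theorem~\ref{thm:main} does not need that assumption.

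Put $\Lambda=\Res(U(0))\cap\Sone$. The following facts are proved in Section~\ref{sec:matrix} and Subsection~\ref{sec:resolvent}. The set $\Lambda$ is finite and consists of the eigenvalues of $U(0)$. For small $\e$, a fixed small disc around $\lambda\in\Lambda$ contains exactly one resonance $\lambda_\e$ of $U(\e)$. It satisfies $|\lambda_\e|\le1$ and $\lambda_\e=\lambda+\ord(\e)$. Its resonant state $\ph_{\lambda,\e}$ is unique up to a scalar. There is exactly one incoming resonant state $\ph^\du_{\lambda,\e}$ at $1/\overline{\lambda_\e}$ with $(\chi(A_0)\ph_{\lambda,\e},\chi(A_0)\ph^\du_{\lambda,\e})=1$.

Define
\begin{equation}\label{eq:M}
M_{\lambda,\e}(z)=\frac{\lambda_\e^2}{z-\lambda_\e}\bigl(\,\cdot\,,\chi(\Omega^\inc)\ph^\du_{\lambda,\e}\bigr)\chi(\Omega^\out)\ph_{\lambda,\e},
\qquad
\kappa_{\lambda,\e}=\|\chi(A_0)\ph_{\lambda,\e}\|\,\|\chi(A_0)\ph^\du_{\lambda,\e}\|.
\end{equation}
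Neither depends on the scalar chosen in $\ph_{\lambda,\e}$. If $|\lambda_\e|=1$, both states vanish on the tails, and $M_{\lambda,\e}(z)$ is understood to be $0$ for every $z$.

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond}. The following statements hold as $\e\to+0$.
\begin{enumerate}
\item[(i)] In operator norm, uniformly for $|z|\ge1$ and in particular on $\Sone$,
\begin{equation}\label{eq:main}
\Sigma(\e,z)-\Sigma(0,z)=\sum_{\lambda\in\Lambda}M_{\lambda,\e}(z)+\ord(\e).
\end{equation}
\item[(ii)] For fixed $z\in\Sone\setminus\Res(U(0))$, one has $M_{\lambda,\e}(z)=\ord(\e^2)$ for all $\lambda\in\Lambda$, and
\[
\|\Sigma(\e,z)-\Sigma(0,z)\|=\ord(\e).
\]
\item[(iii)] For $\lambda\in\Lambda$ and $z\ne\lambda_\e$,
\[
\|M_{\lambda,\e}(z)\|=\frac{1-|\lambda_\e|^2}{|z-\lambda_\e|}\,\kappa_{\lambda,\e}\ge\frac{1-|\lambda_\e|^2}{|z-\lambda_\e|}.
\]
There is a constant $c>0$ such that, whenever $|\lambda_\e|<1$,
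\[
\bigl\|M_{\lambda,\e}(\lambda_\e/|\lambda_\e|)\bigr\|\ge1+|\lambda_\e|\ge2-c\e^2.
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem~1]{Hi}, the point $z$ lies on $\Sone$ and both occurrences of $\e^2$ read $\e$.

The validity of \eqref{eq:main} outside $\Sone$ shows that resonant scattering is a reflection in a hyperplane. To state this, identify $\C^{\Omega^\inc}$ and $\C^{\Omega^\out}$ with $\C^N$ through the labels of the tails. Let $1_J$ be the coordinate projection onto $J\subset\{1,\ldots,N\}$.

\begin{corollary}\label{cor:tunnel}
Assume Condition~\ref{cond}, fix $\lambda\in\Lambda$, and consider those $\e$ for which $|\lambda_\e|<1$. Put $\zeta=\lambda_\e/|\lambda_\e|$. Let $e^\inc$ and $e^\out$ be $\chi(\Omega^\inc)\ph^\du_{\lambda,\e}$ and $\chi(\Omega^\out)\ph_{\lambda,\e}$ divided by their norms. Then
\begin{equation}\label{eq:reflection}
\Sigma(0,\zeta)e^\inc=-\zeta e^\out+\ord(\e),\qquad
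\Sigma(\e,\zeta)=\Sigma(0,\zeta)\bigl(I-2(\,\cdot\,,e^\inc)e^\inc\bigr)+\ord(\e).
\end{equation}
If $\Sigma(0,\zeta)$ is diagonal and $p=\|1_Je^\inc\|^2>0$, then the incident wave $\alpha_J=p^{-1/2}1_Je^\inc$ leaves through the tails outside $J$ with probability
\[
\|1_{J^c}\Sigma(\e,\zeta)\alpha_J\|^2=4p(1-p)+\ord(\e).
\]
\end{corollary}

This probability tends to one exactly when $p\to1/2$, which is the symmetry of the resonant state singled out in \cite{Hi}. There the scattered wave is obtained with an error $\ord(\sqrt\e)$.

\section{An example with one loop}\label{sec:example}
Let $V_0$ be one vertex and $A_0$ one loop, and let $N=1$. Listing the loop first, take
\[
U_v(\e)=\begin{pmatrix}\tau&\e e^{i\e}\\-\e&\tau e^{i\e}\end{pmatrix},\qquad\tau=\sqrt{1-\e^2}.
\]
Then $\Lambda=\{1\}$, $\lambda_\e=\tau$ and $\Sigma(0,z)=1$. For $\e>0$,
\[
\Sigma(\e,z)=\tau e^{i\e}+M_{1,\e}(z),\qquad M_{1,\e}(z)=-\frac{\e^2e^{i\e}}{z-\tau}.
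\]
The remainder in \eqref{eq:main} is $\tau e^{i\e}-1=i\e+\ord(\e^2)$, and $|M_{1,\e}(1)|=1+\tau=2-\e^2/2+\ord(\e^4)$. Hence no power of $\e$ in Theorem~\ref{thm:main} can be raised.

\section{Resonant states and the poles of the scattering matrix}\label{sec:matrix}
In this section $U$ is a single quantum walk.

\subsection{Reduction to a unitary matrix}
The arcs ending in $V_0$ form $A_0\cup\Omega^\inc$, and those starting in $V_0$ form $A_0\cup\Omega^\out$. Thus
\[
W=\bigoplus_{v\in V_0}U_v=\begin{pmatrix}T&B\\C&D\end{pmatrix}:\ \C^{A_0}\oplus\C^{\Omega^\inc}\to\C^{A_0}\oplus\C^{\Omega^\out}
\]
is unitary. In particular $T^*T+C^*C=I=TT^*+BB^*$ and $\|T\|\le1$.

Let $z\ne0$. On the arcs listed in \eqref{eq:shift}, the equation $U\ph=z\ph$ says that $\ph(a^\inc_{n,j})=z^j\ph(a^\inc_{n,0})$ and $\ph(a^\out_{n,j})=z^{1-j}\ph(a^\out_{n,1})$. On the remaining arcs it says that
\begin{equation}\label{eq:system}
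W\begin{pmatrix}u\\\alpha^\inc\end{pmatrix}=\begin{pmatrix}zu\\\alpha^\out\end{pmatrix},
\qquad\text{where }\ u=\chi(A_0)\ph,\quad\alpha^\inc=\chi(\Omega^\inc)\ph,\quad\alpha^\out=z\chi(\Omega^\out)\ph.
\end{equation}
So solutions $\ph$ correspond bijectively to triples $(u,\alpha^\inc,\alpha^\out)$ satisfying \eqref{eq:system}. A solution is outgoing if and only if $\alpha^\inc=0$, and incoming if and only if $\alpha^\out=0$. For $|z|=1$, it lies in $\ell^2(A)$ if and only if $\alpha^\inc=\alpha^\out=0$.

If $z$ is not an eigenvalue of $T$, then \eqref{eq:system} has a unique solution for each $\alpha^\inc$, and
\begin{equation}\label{eq:Sigma}
\Sigma(z)=D+C(z-T)^{-1}B.
\end{equation}

Let $\mu\ne0$. Put $z=\mu$ and $\alpha^\inc=0$ in \eqref{eq:system}. We see that restriction to $A_0$ identifies the resonant states $\ph$ at $\mu$ with the eigenvectors $u$ of $T$ for $\mu$. Next put $z=1/\bar\mu$ and $\alpha^\out=0$, and multiply by $\bar\mu W^*$. This identifies the incoming resonant states $\ph^\du$ at $1/\bar\mu$ with the eigenvectors $u^\du$ of $T^*$ for $\bar\mu$. The second components of these equations are
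\begin{equation}\label{eq:states}
Cu=\mu\,\chi(\Omega^\out)\ph,\qquad B^*u^\du=\bar\mu\,\chi(\Omega^\inc)\ph^\du.
\end{equation}
Since $C^*C=I-T^*T$ and $BB^*=I-TT^*$, we have
\begin{equation}\label{eq:flux}
\|Cu\|^2=(1-|\mu|^2)\|u\|^2,\qquad\|B^*u^\du\|^2=(1-|\mu|^2)\|u^\du\|^2.
\end{equation}
In particular, for $|\mu|=1$ the resonant states are exactly the eigenfunctions of $U$.

\subsection{The pole of a simple resonance}
Let $\mu\ne0$ be an algebraically simple eigenvalue of $T$, with eigenvector $u$. Then $\C^{A_0}=\C u\oplus\operatorname{Ran}(T-\mu)$, and $T-\mu$ is invertible on the second summand. Hence exactly one $u^\du\in\ker(T^*-\bar\mu)$ satisfies $(u,u^\du)=1$, and
\begin{equation}\label{eq:Laurent}
(z-T)^{-1}=\frac{P}{z-\mu}+S(z),\qquad P=(\,\cdot\,,u^\du)u=P^2,
\end{equation}
with $S$ holomorphic near $\mu$. Let $\ph$ and $\ph^\du$ be the states corresponding to $u$ and $u^\du$.

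\begin{lemma}\label{lem:pole}
The function $\Sigma(z)-CPB/(z-\mu)$ extends holomorphically to $\mu$, and
\begin{equation}\label{eq:residue}
CPB=\mu^2\bigl(\,\cdot\,,\chi(\Omega^\inc)\ph^\du\bigr)\chi(\Omega^\out)\ph,\qquad
\|CPB\|=(1-|\mu|^2)\|u\|\,\|u^\du\|.
\end{equation}
If $|\mu|=1$, then $CP=0$ and $PB=0$, the matrix $\Sigma(\mu)$ is well defined, and $\Sigma$ is holomorphic at $\mu$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:Sigma} and \eqref{eq:Laurent}. Since $CPB=(\,\cdot\,,B^*u^\du)Cu$, the formulas \eqref{eq:residue} follow from \eqref{eq:states} and \eqref{eq:flux}.

Let $|\mu|=1$. By \eqref{eq:flux}, $Cu=0$ and $B^*u^\du=0$, so $CP=0$ and $PB=0$. Then $(z-T)S(z)B=B$ for $z\ne\mu$ near $\mu$, and by continuity also for $z=\mu$. Thus $x=S(\mu)B\alpha^\inc$ solves $(\mu-T)x=B\alpha^\inc$, the first row of \eqref{eq:system}. Any other solution differs from $x$ by a multiple of $u$, which $C$ annihilates. Therefore $\Sigma(z)=D+CS(z)B$ near $\mu$, including at $z=\mu$.
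\end{proof}

\section{Proof of the asymptotic formulas}
We attach the subscript $\e$ to the matrices associated with $U(\e)$. Condition~\ref{cond} gives $W_\e=W_0+\ord(\e)$.

\subsection{The resolvent on fixed circles}\label{sec:resolvent}
By Section~\ref{sec:matrix}, $\Lambda$ is the set of eigenvalues of $T_0$ on $\Sone$, and Condition~\ref{cond} makes their eigenspaces one-dimensional. They are also algebraically simple. Otherwise there would be an eigenvector $u$ and a vector $w$ with $(T_0-\lambda)w=u$. Then $T_0^kw=\lambda^kw+k\lambda^{k-1}u$ would be unbounded in $k$, although $\|T_0\|\le1$.

Fix $r\in(0,1)$ larger than the modulus of every eigenvalue of $T_0$ outside $\Lambda$. Fix disjoint closed discs in $\{|z|>r\}$ centered at the points $\lambda\in\Lambda$, with boundaries $\gamma_\lambda$. By continuity of the roots of the characteristic polynomial, for small $\e$ the matrix $T_\e$ has exactly one eigenvalue $\lambda_\e$ inside each $\gamma_\lambda$, counted with multiplicity, and no other eigenvalue in $\{|z|\ge r\}$. Lemma~\ref{lem:pole} applies to $\lambda_\e$. If $P_{\lambda,\e}$ denotes its projection, then
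\begin{equation}\label{eq:principal}
M_{\lambda,\e}(z)=\frac{C_\e P_{\lambda,\e}B_\e}{z-\lambda_\e}.
\end{equation}

The circles $\gamma_\lambda$ and $\{|z|=r\}$ are independent of $\e$ and avoid the spectrum of $T_0$. Uniformly on them, the Neumann series gives
\begin{equation}\label{eq:Neumann}
(z-T_\e)^{-1}=(z-T_0)^{-1}+\ord(\e).
\end{equation}
Integrating over $\gamma_\lambda$ and using \eqref{eq:Laurent}, we get $P_{\lambda,\e}=P_{\lambda,0}+\ord(\e)$. Hence $\lambda_\e=\operatorname{tr}(T_\e P_{\lambda,\e})=\lambda+\ord(\e)$. Moreover, $C_0P_{\lambda,0}=0$ and $P_{\lambda,0}B_0=0$ by Lemma~\ref{lem:pole}, so
\begin{equation}\label{eq:small}
C_\e P_{\lambda,\e}B_\e=(C_\e P_{\lambda,\e})(P_{\lambda,\e}B_\e)=\ord(\e^2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
(i) Consider the remainder
\[
G_\e(z)=\Sigma(\e,z)-\Sigma(0,z)-\sum_{\lambda\in\Lambda}M_{\lambda,\e}(z).
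\]
By Lemma~\ref{lem:pole} and \eqref{eq:principal}, the sum removes all poles of $\Sigma(\e,\cdot)$ in $\{|z|\ge r\}$, and $\Sigma(0,\cdot)$ has none there. So $G_\e$ is holomorphic on $\{|z|\ge r\}$. It is also holomorphic at infinity, where it tends to $D_\e-D_0$.

On $|z|=r$, we have $\Sigma(\e,z)-\Sigma(0,z)=\ord(\e)$ by \eqref{eq:Sigma} and \eqref{eq:Neumann}, and $M_{\lambda,\e}(z)=\ord(\e^2)$ by \eqref{eq:small}. Apply the maximum principle to the entries of $G_\e(1/w)$ on the disc $|w|\le1/r$. It gives $G_\e(z)=\ord(\e)$ uniformly for $|z|\ge r$.

\smallskip
(ii) For fixed $z\notin\Lambda$, the distance $|z-\lambda_\e|$ is bounded below for small $\e$. Thus $M_{\lambda,\e}(z)=\ord(\e^2)$ by \eqref{eq:principal} and \eqref{eq:small}. The second assertion then follows from (i).

\smallskip
(iii) The norm identity follows from \eqref{eq:principal} and \eqref{eq:residue}, and $\kappa_{\lambda,\e}=\|u\|\,\|u^\du\|\ge|(u,u^\du)|=1$. At $z=\lambda_\e/|\lambda_\e|$ we have $|z-\lambda_\e|=1-|\lambda_\e|$, so the lower bound equals $1+|\lambda_\e|$. Finally, \eqref{eq:residue} and \eqref{eq:small} give
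\[
1-|\lambda_\e|\le1-|\lambda_\e|^2\le\|C_\e P_{\lambda,\e}B_\e\|=\ord(\e^2).
\]
This completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:tunnel}}\label{sec:cor}
Taking norms in \eqref{eq:system} shows that the scattering matrix is unitary on $\Sone$. Write $\mu=\lambda_\e$ and $\kappa=\kappa_{\lambda,\e}$. The vectors $e^\inc$ and $e^\out$ are well defined by \eqref{eq:states} and \eqref{eq:flux}, and \eqref{eq:residue} gives
\[
M_{\lambda,\e}(z)=\frac{\zeta^2(1-|\mu|^2)\kappa}{z-\mu}\,(\,\cdot\,,e^\inc)e^\out .
\]
At the two points $1/\bar\mu$ and $\zeta$, the other terms of the sum in \eqref{eq:main} are $\ord(\e^2)$. Also $\Sigma(0,1/\bar\mu)=\Sigma(0,\zeta)+\ord(\e^2)$, because $\Sigma(0,\cdot)$ is holomorphic near $\Sone$.

The state $\ph^\du_{\lambda,\e}$ vanishes on $\Omega^\out$, so $\Sigma(\e,1/\bar\mu)e^\inc=0$. Applying \eqref{eq:main} at $z=1/\bar\mu$ to $e^\inc$, we obtain
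\[
-\Sigma(0,\zeta)e^\inc=\zeta|\mu|\kappa\,e^\out+\ord(\e).
\]
Taking norms gives $|\mu|\kappa=1+\ord(\e)$, and the first formula of \eqref{eq:reflection} follows. Consequently
\[
M_{\lambda,\e}(\zeta)=\zeta(1+|\mu|)\kappa\,(\,\cdot\,,e^\inc)e^\out=-2(\,\cdot\,,e^\inc)\Sigma(0,\zeta)e^\inc+\ord(\e),
\]
and \eqref{eq:main} at $z=\zeta$ is the second formula.

If $\Sigma(0,\zeta)$ is diagonal, it commutes with $1_{J^c}$. Since $(\alpha_J,e^\inc)=\sqrt p$, we get
\[
1_{J^c}\Sigma(\e,\zeta)\alpha_J=-2\sqrt p\,\Sigma(0,\zeta)1_{J^c}e^\inc+\ord(\e).
\]
The squared norm of the right-hand side is $4p(1-p)+\ord(\e)$.\qed

\end{document}
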